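\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\BA}{B_{\mathcal A}}
\newcommand{\BD}{B_{\mathcal D}}
\newcommand{\PDMan}{\textsc{PD-Man}}

\title{\bf Manipulating Elections in the Face of a Recount:\\ A Short Proof of $\Sigma_2^P$-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An attacker falsifies the results in some districts of an election, and a defender then has some of these districts recounted. Elkind, Gan, Obraztsova, Rabinovich and Voudouris showed that, under Plurality over Districts, it is $\Sigma_2^P$-complete to decide whether the attacker can succeed, even with three candidates. Their proof is a chain of three reductions. We replace the chain with one short reduction from the same source problem. Variants of this reduction answer two of their open questions: the problem remains $\Sigma_2^P$-complete if the attacker may change every vote in every district and, for an unbounded number of candidates, if the input is given in unary.
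\end{abstract}

\section{Introduction}\label{sec:intro}
When the reported result of an election is in doubt, the ballots can be counted again. Recounts are expensive, so typically only some districts can be checked. Someone who plans to rig the election therefore needs an attack that survives every recount his opponent can afford.

\citet{EGORV19} model this situation as a game in which an \emph{attacker} moves first and a \emph{defender} responds. Their strongest hardness result (Theorem~4.6 in the arXiv version, to which all our comparisons refer) concerns the attacker's problem under Plurality over Districts, denoted \PDMan. It states that this problem is $\Sigma_2^P$-complete even for three candidates. The proof has three stages:
\[
\textsc{Bilevel Subset Sum}\ \longrightarrow\ \textsc{SSS}^+\ \longrightarrow\ \textsc{Sub-Subset Sum}\ \longrightarrow\ \PDMan.
\]
Most of the work goes into the two intermediate problems. In the source problem, each player has a separate list of numbers. In the election, the attacker can deprive the defender of \emph{any} option, simply by leaving the corresponding district alone. The original proof handles this by supplying many copies of each number that the defender needs, and then adding further numbers to cancel the surplus copies.

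\paragraph{Our Contribution.}
We reduce \textsc{Bilevel Subset Sum} to \PDMan{} directly, with no intermediate problems and no copies. Each binary choice of the attacker is represented by two districts whose manipulations cancel each other. An attacker who manipulates both of them loses at once, so he has to skip one district in every pair. The budgets are such that he also loses if he skips anything else. Hence the defender's options need no protection.

Section~\ref{sec:pd} contains the whole proof. Its only external ingredient is the hardness of the source problem, on which the original proof relies as well. Section~\ref{sec:ext}, which is not needed for the main theorem, applies the same idea to two questions that Elkind et al.\ leave open; see Table~\ref{tab:results}.

\begin{table}[t]
\centering
\small
\begin{tabular}{lll}
\toprule
Restriction on \PDMan & \citet{EGORV19} & This paper\\
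\midrule
Three candidates & $\Sigma_2^P$-c, three reductions & $\Sigma_2^P$-c, one reduction, Thm.~\ref{thm:main}\\
All votes can be changed & $\Sigma_2^P$-hardness open & $\Sigma_2^P$-c for three candidates, Thm.~\ref{thm:all}\\
Unary input & NP-h, conjectured $\Sigma_2^P$-c & $\Sigma_2^P$-c, Thm.~\ref{thm:unary}\\
\bottomrule
\end{tabular}
\caption{The complexity of the attacker's problem.}
\label{tab:results}
\end{table}

\paragraph{Related Work.}
The closest work is that of \citet{EGORV19}. From their last reduction we borrow the representation of signed integers by districts that move between two candidates, the three nearly tied scores, and the choice of a recount budget one below the attack budget. \citet{GMP20} study the parameterized complexity of the same game, and \citet{YVAH18} consider a model in which the defender acts before the attacker.

Our problem is also related to interdiction, where one deletes a few elements in order to destroy all solutions of an instance. \citet{GW25} prove that unit-cost interdiction is $\Sigma_2^P$-complete for many problems, including \textsc{Subset Sum}, using gadgets that make selected elements invulnerable. This gives another route to the hardness of $\textsc{SSS}^+$, but leaves the other two stages in place. \citet{BCCH24} force one deletion per pair of items in a knapsack interdiction game, by means of separate weights and profits. Forcing one choice per pair through a tight budget is a classical device, familiar from the reduction to \textsc{Vertex Cover} \citep{GJ79}, and packing several equations into the digits of one number goes back to \citet{K72}. What we add is the use of cancelling pairs in the recounting game, together with a way of making the attacker's choice within a pair binding on the defender.

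\section{The Model}\label{sec:model}
We use the model of \citet{EGORV19}. An election has $m$ candidates and $k$ districts. District $i$ has $n_i$ voters, each of whom votes for one candidate, and a positive integer weight $w_i$. Under \emph{Plurality over Districts} (PD), the weight of each district goes to the candidate with the most votes there, and the candidate with the largest total weight is elected. Ties are resolved by a given order $\succ$; our reductions work for every such order. The \emph{social welfare} $\SW(c)$ of a candidate $c$ is the total weight that $c$ receives under the true votes.

The attacker has a preferred candidate $p$. He picks a set $M$ of at most $\BA$ districts and changes at most $\gamma_i$ votes in each district $i\in M$. The defender sees this and picks a set $R\subseteq M$ of at most $\BD$ districts, in which the true votes are restored. We say that she \emph{keeps} the set $M\setminus R$. She chooses $R$ so that the elected candidate has the highest possible social welfare, with ties resolved by $\succ$. The attacker \emph{wins} if her optimal response elects $p$.

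In the problem \PDMan, we are given the true vote counts, the numbers $w_i$ and $\gamma_i$, the two budgets and the candidate $p$, and we ask whether the attacker can win. Numbers are written in binary unless we say otherwise. We write $[\ell]=\{1,\dots,\ell\}$.

\begin{definition}[\textsc{Bilevel Subset Sum}]\label{def:biss}
The input consists of positive integers $x_1,\dots,x_\ell$, $y_1,\dots,y_r$ and $t$. A set $I\subseteq[\ell]$ is \emph{blocking} if no set $J\subseteq[r]$ satisfies
\begin{equation}\label{eq:target}
\sum_{i\in I}x_i+\sum_{j\in J}y_j=t.
\end{equation}
The question is whether a blocking set exists.
\end{definition}

This problem is $\Sigma_2^P$-complete \citep{BKLPR02}. We may assume that $r\ge1$ and $y_r>t$, because appending $t+1$ to the second list does not affect the solutions of~\eqref{eq:target}.

\section{Plurality over Districts}\label{sec:pd}
We now give the new proof of the theorem of Elkind et al.

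\begin{theorem}\label{thm:main}
\PDMan{} is $\Sigma_2^P$-complete, even when $m=3$.
\end{theorem}

\begin{proof}
The attacker can win if and only if there exist an attack and a recount electing $p$ such that no recount of this attack elects a candidate whom the defender prefers to $p$. Hence the problem is in $\Sigma_2^P$. For hardness, we reduce from \textsc{Bilevel Subset Sum}.

\paragraph{Construction.}
The candidates are $a$, $b$ and $p$, and every district has a single voter. Let $N=4+t+\sum_i x_i+\sum_j y_j$. There are $3\ell+r+1$ \emph{open} districts, each with a non-zero \emph{value}:
\begin{center}
\begin{tabular}{lccccc}
\toprule
District & $P_i$, $i\in[\ell]$ & $Q_i$, $i\in[\ell]$ & $X_i$, $i\in[\ell]$ & $Y_j$, $j\in[r]$ & $T$\\
\midrule
Value & $N^i$ & $-N^i$ & $2N^i+x_i$ & $y_j$ & $-t-\sum_{i\in[\ell]}N^i$\\
\bottomrule
\end{tabular}
\end{center}
An open district of value $z$ has weight $3|z|$ and $\gamma=1$. It votes for $b$ if $z>0$ and for $p$ if $z<0$. Let $W$ be one more than the total weight of the open districts. We add one \emph{closed} district ($\gamma=0$) for each candidate, with weights chosen so that
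\[
\SW(a)=W+2,\qquad \SW(p)=W+1,\qquad \SW(b)=W.
\]
The budgets are $\BA=2\ell+r+1$ and $\BD=\BA-1$. All numbers have $O((\ell+1)\log N)$ bits, so the construction takes polynomial time.

To \emph{flip} an open district is to move its vote from $b$ to $p$ or from $p$ to $b$. Let $\sigma(K)$ be the total value of a set $K$ of open districts. If the districts in $K$ are flipped and all other votes are true, then $a$, $p$ and $b$ have weights $W+2$, $W+1+3\sigma(K)$ and $W-3\sigma(K)$, respectively. Thus
\begin{equation}\label{eq:winner}
\text{the winner is $a$ if $\sigma(K)=0$,\quad $p$ if $\sigma(K)>0$,\quad and $b$ if $\sigma(K)<0$.}
\end{equation}
For $I\subseteq[\ell]$, let $M_I$ consist of all open districts except the $P_i$ with $i\in I$ and the $Q_i$ with $i\notin I$. Note that $|M_I|=\BA$.

\paragraph{Step 1: every winning attack flips one of the sets $M_I$.}
Consider a winning attack on a set $M$. Since $a$ is the defender's first choice, no recount elects $a$. In particular, she cannot afford to recount all of $M$. So $|M|=\BA$, and she can keep any non-empty subset of $M$.

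If a district in $M$ is not flipped, then its vote is unchanged or has gone to $a$, and keeping this district alone elects $a$. If $M$ contains both $P_i$ and $Q_i$, then keeping these two elects $a$, by~\eqref{eq:winner}. Hence $M$ consists of flipped open districts, and it misses a member of each of the $\ell$ pairs $\{P_i,Q_i\}$. As it misses exactly $\ell$ open districts in total, $M=M_I$ for some $I$.

\paragraph{Step 2: flipping $M_I$ wins if and only if no non-empty $K\subseteq M_I$ has $\sigma(K)=0$.}
The sets that the defender can keep are exactly the non-empty subsets of $M_I$. If one of them has value $0$, she elects $a$. Otherwise, by~\eqref{eq:winner}, she cannot elect $a$, but she can elect $p$ by keeping $\{Y_r\}$. Since she prefers $p$ to $b$, the attacker wins.

\paragraph{Step 3: no non-empty $K\subseteq M_I$ has $\sigma(K)=0$ if and only if $I$ is blocking.}
If $J$ satisfies~\eqref{eq:target}, then
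\[
\{T\}\cup\{Q_i,X_i: i\in I\}\cup\{P_i: i\notin I\}\cup\{Y_j: j\in J\}
\]
is a non-empty subset of $M_I$ of value $0$.

Conversely, let $K\subseteq M_I$ be non-empty with $\sigma(K)=0$, and let $\chi$ be the indicator function of $K$. We have $\sigma(K)=\sum_{i=0}^{\ell}c_iN^i$, where
\begin{align*}
c_0&=\textstyle\sum_i x_i\chi(X_i)+\sum_j y_j\chi(Y_j)-t\chi(T),\\
c_i&=2\chi(X_i)+\chi(P_i)-\chi(Q_i)-\chi(T)\qquad\text{for } i\in[\ell].
\end{align*}
All these coefficients are smaller than $N$ in absolute value. They must therefore all vanish, since the first non-zero one would be divisible by $N$.

Suppose that $T\notin K$. Then $c_0=0$ excludes every $X_i$ and $Y_j$ from $K$, and so $c_i=0$ gives $\chi(P_i)=\chi(Q_i)$. As $M_I$ contains only one of $P_i$ and $Q_i$, neither is in $K$. Thus $K$ is empty, a contradiction.

So $T\in K$, and for each $i\in[\ell]$ we have
\begin{equation}\label{eq:pair}
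2\chi(X_i)+\chi(P_i)-\chi(Q_i)=1.
\end{equation}
If $i\in I$, then $\chi(P_i)=0$, which forces $X_i\in K$. If $i\notin I$, then $\chi(Q_i)=0$, which forces $X_i\notin K$. Now $c_0=0$ is precisely equation~\eqref{eq:target} for $J=\{j: Y_j\in K\}$, so $I$ is not blocking.

\medskip
By the three steps, the attacker can win if and only if a blocking set exists.
\end{proof}

\begin{example}
Let $x_1=2$, $y_1=3$, $y_2=4$ and $t=3$, so that $N=16$. The values in $M_\varnothing$ are $16,34,3,4,-19$. This attack fails, because $16+3-19=0$. The values in $M_{\{1\}}$ are $-16,34,3,4,-19$. No non-empty selection of these adds up to $0$, so this attack succeeds. Indeed, $\{1\}$ is the only blocking set.
\end{example}

\section{Two Extensions}\label{sec:ext}
Elkind et al.\ ask whether their theorem survives when the attacker can change all votes, which rules out closed districts. We show that it does. Once the closed districts are removed, the attacker will be able to skip one additional district. We therefore give him two copies of the instance, of which he can spoil only one.

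\begin{theorem}\label{thm:all}
\PDMan{} is $\Sigma_2^P$-complete, even when $m=3$ and $\gamma_i=n_i$ for all $i\in[k]$.
\end{theorem}

\begin{proof}
Let $O$ be the set of open districts in the proof of Theorem~\ref{thm:main}; since $y_r>t$, we have $\sigma(O)>0$. Let $H$ be the total weight of $O$, and let $O'$ be a copy of $O$ with all values and weights multiplied by $H$. Let $W$ now denote the weight that $b$ receives in $O\cup O'$. The weight that $p$ receives there is $W-3\sigma(O\cup O')$. We add a district of weight $3\sigma(O\cup O')+1$ for $p$, and a district $G$ of weight $W+2$ for $a$. Every district has one voter and $\gamma=1$. The social welfares of $a$, $p$ and $b$ are again $W+2$, $W+1$ and $W$, so~\eqref{eq:winner} holds for all $K\subseteq O\cup O'$. We set $\BA=2(2\ell+r+1)+1=k-(2\ell+1)$ and $\BD=\BA-1$.

Suppose that $I$ is blocking. The attacker flips $M_I$ and its copy, and gives $G$ to $p$. The defender must keep a non-empty set $K$. If $G\in K$, then $a$ has weight $0$ and loses. Otherwise $\sigma(K)=\sigma(K_1)+H\sigma(K_2)$ for some sets $K_1,K_2\subseteq M_I$ that are not both empty. By Step~3 and the bound $|\sigma(K_1)|<H$, this value is non-zero. So the defender cannot elect $a$. She can elect $p$ by keeping $\{Y_r\}$, and thus the attacker wins.

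Conversely, consider a winning attack on a set $M$. As in Step~1, we have $|M|=\BA$, all districts in $M\cap(O\cup O')$ are flipped, and $M$ misses a member of each of the $2\ell$ pairs. It misses only one further district, so on at least one of $O$ and $O'$ it coincides with a set $M_I$ or its copy. No non-empty subset of this set has value $0$, or else the defender would keep it and elect $a$. By Step~3, $I$ is blocking.
\end{proof}

Elkind et al.\ also conjecture that the problem is $\Sigma_2^P$-complete for unary input. To prove this, we check each equation with a separate candidate instead of a separate digit. We use the following $\Sigma_2^P$-complete problem \citep{S76,W76}. Given a 3-CNF formula $\varphi$ in Boolean variables $x_1,\dots,x_\ell,y_1,\dots,y_r$, is there an assignment to $x_1,\dots,x_\ell$ that does not extend to a satisfying assignment of $\varphi$?

\begin{theorem}\label{thm:unary}
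\PDMan{} is $\Sigma_2^P$-complete, even when the vote counts and the district weights are given in unary.
\end{theorem}

\begin{proof}
We view the clauses of $\varphi$ as sets of literals, and write down the following equations in $0$--$1$ unknowns:
\begin{align}
\chi(z)+\chi(\neg z)&=1 &&\text{for each variable $z$,}\label{eq:var}\\
\textstyle\sum_{\lambda\in C}\chi(\lambda)+\chi(S_C)+\chi(S'_C)&=3 &&\text{for each clause $C$,}\label{eq:clause}\\
2\chi(x_i)+\chi(P_i)-\chi(Q_i)&=1 &&\text{for each $i\in[\ell]$.}\label{eq:choice}
\end{align}
The first two families are the textbook encoding of satisfiability, and the third is~\eqref{eq:pair}. We build a directed multigraph with a vertex for each literal, a vertex for each equation, and two more vertices $s$ and $p$. Its arcs have the following positive values.
\begin{itemize}
\item Each equation has an arc to $p$, whose value is its right-hand side. There is an arc from $p$ to $s$ whose value is the sum of these values.
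\item Each literal $\lambda$ has an arc to every equation that contains $\chi(\lambda)$, whose value is the coefficient of $\chi(\lambda)$. There is an arc from $s$ to $\lambda$ whose value is the sum of these values.
\item Each $S_C$, $S'_C$ and $P_i$ is an arc of value $1$ from $s$ to the equation in which it appears. Each $Q_i$ is an arc of value $1$ opposite to $P_i$.
\end{itemize}
A set $K$ of arcs is \emph{balanced} if, at every vertex, its entering and leaving arcs have the same total value. Let $M_I$ consist of all arcs except the $P_i$ with $i\in I$ and the $Q_i$ with $i\notin I$.

Let $K\subseteq M_I$, with indicator function $\chi$. Balance at a literal, or at $p$, means that $K$ contains all or none of the arcs at this vertex; we record which by setting $\chi(\lambda)$, or $\chi(p)$, to $1$ or $0$. Given this, balance at an equation means that the equation holds with its right-hand side multiplied by $\chi(p)$. Balance at $s$ follows from balance at all other vertices.

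If $K$ is balanced and $\chi(p)=0$, then~\eqref{eq:var}, \eqref{eq:clause} and~\eqref{eq:choice}, with right-hand sides $0$, show in turn that $K$ has no arcs at literals, no $S_C$ or $S'_C$, and no $P_i$ or $Q_i$. So $K$ is empty. If $\chi(p)=1$, then~\eqref{eq:var} says that $\chi$ defines a truth assignment. Equations~\eqref{eq:clause} can be met exactly when this assignment satisfies $\varphi$, and equations~\eqref{eq:choice} can be met within $M_I$ exactly when $\{i: x_i\text{ is true}\}=I$. Hence $M_I$ has a non-empty balanced subset if and only if the assignment to $x_1,\dots,x_\ell$ given by $I$ extends to one that satisfies $\varphi$.

We now turn the graph into an election. The candidates are the vertices and one more candidate $a$. An arc of value $z$ from $c$ to $c'$ becomes an open district of weight $3z$ with $\gamma=1$, three votes for $c$ and two votes for $c'$ (districts of this kind also appear in \citet{EGORV19}). The attacker can \emph{flip} this district to $c'$, but cannot give it to any third candidate. With $W$ one more than the total weight of the open districts, we add one-voter closed districts so that $\SW(a)=W+2$, $\SW(p)=W+1$, and $\SW(c)=W$ for all other $c$. Let $\BA$ be the number of arcs minus $\ell$, and let $\BD=\BA-1$. All numbers are polynomial in the size of $\varphi$.

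Flipping a set $K$ changes the weight of each vertex by three times its net inflow. The net inflows add up to $0$, so unless $K$ is balanced some candidate gains at least $3$ and overtakes $a$. Thus $a$ wins if and only if $K$ is balanced. Moreover, each pair $\{P_i,Q_i\}$ is balanced, and flipping a single arc into $p$ elects $p$, the defender's second choice. Steps~1 and~2 therefore apply, with ``balanced'' in place of ``of value $0$'' and an arc into $p$ in place of $Y_r$. They show that the attacker can win if and only if some $M_I$ has no non-empty balanced subset, which completes the reduction.
\end{proof}

\section{Conclusion and Open Problems}
The $\Sigma_2^P$-hardness of the attacker's problem follows from one observation: cancelling pairs and a tight budget determine the shape of every successful attack. Two natural questions remain. First, can the restrictions in Theorems~\ref{thm:all} and~\ref{thm:unary} be imposed together, for an unbounded number of candidates? Second, is the attacker's problem $\Sigma_2^P$-hard under Plurality over Voters, as Elkind et al.\ suggest? Under that rule the attacker also controls how much a manipulated district shifts the totals, so our pairs need not cancel.

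\end{document}
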